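# Casimir operators, scalars and generator matrices of $G_2$ in $A_2$ basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We write the degree 6 Casimir operator of $G_2$ in terms of a single cubic $A_2$ scalar, and we find generators and defining relations for all the $A_2$ scalars. We also obtain the generators of $G_2$ in closed form in every irreducible representation, and prove that the cubic scalar always supplies the missing label.

## I. Introduction

Casimir operators of a semisimple Lie algebra can be obtained as traces of powers of a matrix of generators [1]. Bincer and Riesselmann [2] carried this out for $G_2$ with generators adapted to the subalgebra $A_2$. Their operator of degree 6 has 416 terms, or 23 after reordering by computer.

The Casimir operators are only part of the algebra of operators commuting with $A_2$. The rest of that algebra matters because an $A_2$ multiplet can occur several times in one representation of $G_2$. We first express the degree 6 operator through one cubic scalar $D$, in Eqs. (3.4) and (3.7). We then find the matrices of the generators in all finite-dimensional irreducible representations, Eqs. (5.1) and (5.6), and deduce that $D$ always separates equivalent multiplets. Finally we determine the whole algebra of scalars, with the basis (6.6) and the relations (6.7).

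## II. Generators and scalars

We write $g_{ij}$ for the ${g_i}^j$ of Ref. [2], and multiply the other six generators used there by $\sqrt3$. Then $\sum_i g_{ii}=0$ and

$$
\begin{aligned}
&[g_{ij},g_{kl}]=\delta_{jk}g_{il}-\delta_{il}g_{kj}, &&[a_i,b_j]=3g_{ij},\\
&[g_{ij},a_k]=\delta_{jk}a_i-\tfrac13\delta_{ij}a_k, &&[a_i,a_j]=-2\epsilon_{ijk}b_k,\\
&[g_{ij},b_k]=-\delta_{ik}b_j+\tfrac13\delta_{ij}b_k,\quad &&[b_i,b_j]=2\epsilon_{ijk}a_k .
\end{aligned}\tag{2.1}
$$

In a unitary representation $g_{ij}^\dagger=g_{ji}$ and $a_k^\dagger=b_k$.

A *scalar* is an element of the enveloping algebra of $G_2$ that commutes with all $g_{ij}$. Examples are $b\cdot a=\sum b_ka_k$, $\langle g^2\rangle=\sum g_{ij}g_{ji}$ and $\langle g^3\rangle=\sum g_{ij}g_{jk}g_{ki}$. The *symbol* of an element is its part of top degree, with the generators treated as commuting.

Put

$$
h_i=g_{ii}+2-i,\qquad h_{ij}=h_i-h_j,\qquad \chi(u)=\prod_i(u-h_i)=u^3+e_2u-e_3 .\tag{2.2}
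$$

On $A_2$ highest vectors $e_2$ and $e_3$ coincide with Casimir operators of $A_2$, which we denote by the same letters:

$$
e_2=-1-\tfrac12\langle g^2\rangle,\qquad e_3=\tfrac13\langle g^3\rangle-\tfrac12\langle g^2\rangle .\tag{2.3}
$$

The raising generators of $G_2$ are $a_1,a_2,b_3$ and the $g_{ij}$ with $i<j$. An irreducible representation $V$ is labelled by positive integers $(p,q)$, its highest vector $v$ having $g_{11}-g_{22}=p-1$ and $3g_{22}=q-1$. Thus $(1,2)$ is the **7** and $(2,1)$ is the **14**. The highest weight plus half the sum of the positive roots is

$$
\lambda=\tfrac13(3p+q,\ q,\ -3p-2q).\tag{2.4}
$$

We normalize the quadratic Casimir operator as

$$
c=b\cdot a+\tfrac32\langle g^2\rangle+7,\qquad c|_V=3p^2+3pq+q^2 .\tag{2.5}
$$

## III. The Casimir operators

The operators of Ref. [2] are $\mathcal C_n=\operatorname{tr}Q^n$, where $Q$ is the contraction of the generators with their matrices in the **7**. In our normalization

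$$
Q=\begin{pmatrix} G&\frac{\sqrt2}{3}a&B\\ \frac{\sqrt2}{3}b^T&0&-\frac{\sqrt2}{3}a^T\\ A&-\frac{\sqrt2}{3}b&-G^T\end{pmatrix},\tag{3.1}
$$

with $G_{ij}=g_{ij}$, $A_{ij}=-\frac13\epsilon_{ijk}a_k$ and $B_{ij}=\frac13\epsilon_{ijk}b_k$. In particular $\mathcal C_2=\frac43(c-7)$.

For the moment let the entries commute. Since $Q$ is antisymmetric with respect to the invariant form of the **7**, its seven $6\times6$ Pfaffians transform as a **7**. Deleting the middle row and column gives the $A_2$ singlet among them, which must be a combination of $\det G$ and $b^TGa$. For diagonal $G$ and $a_2=a_3=b_2=b_3=0$, the corresponding determinant is $-g_{11}^2(g_{22}g_{33}+a_1b_1/9)^2$. The singlet is therefore proportional to

$$
d=b^TGa+9\det G .\tag{3.2}
$$

The symmetrization of $d$ is the hermitian scalar

$$
D=\tfrac12\sum_{i,j}\{b_i,a_j\}g_{ij}+9e_3=\sum_{i,j}b_ia_jg_{ij}+3\langle g^3\rangle-3\langle g^2\rangle .\tag{3.3}
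$$

Indeed, $D$ and the symmetrization of $d$ have the same symbol, and both are odd under the automorphism $\theta: g_{ij}\mapsto-g_{ji}$, $a\leftrightarrow-b$. Their difference is an odd scalar of degree at most 2. It vanishes because $1$, $\langle g^2\rangle$ and $b\cdot a$ are even.

Symmetrization commutes with the adjoint action. Hence $D$, $D_k=[a_k,D]$ and $\bar D_k=[b_k,D]=-D_k^\dagger$ span a **7**. By $A_2$ invariance its squared length has the form $D^2+\beta\sum_k\{D_k,\bar D_k\}$. The components $D_1,D,\bar D_1$ form a triplet under the $A_1$ generated by $a_1$ and $b_1$, with $[a_1,D_1]=0$ and $[a_1,\bar D_1]=2D$. This fixes $\beta=-\frac12$, and so

$$
\boxed{\,I=D^2-\tfrac12\sum_k\big\{[a_k,D],[b_k,D]\big\}\,}\tag{3.4}
$$

is a Casimir operator of $G_2$.

To find its eigenvalue, suppose first that $q=1$. Then $a_2v=b_2v=0$, and $2D=[a_2,\bar D_2]$ has zero expectation value in $v$. Hence $Dv=0$. The components of positive weight also annihilate $v$. So do the others, by descending induction on the weight, since they would otherwise produce a second highest vector. The seven components therefore vanish on all of $V$, and so does $I$.

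By Harish-Chandra's theorem the eigenvalue of $I$ is a Weyl-invariant polynomial in $\lambda$, with leading term $(9\lambda_1\lambda_2\lambda_3)^2$. It is divisible by $q-1$, and hence by all six Weyl images of $q-1$. Thus

$$
I|_V=\tfrac19\,(q^2-1)\big((3p+q)^2-1\big)\big((3p+2q)^2-1\big).\tag{3.5}
$$

The leading term of the eigenvalue of $\mathcal C_6$ is

$$
2\sum\lambda_i^6=6(\lambda_1\lambda_2\lambda_3)^2+\tfrac1{16}\Big(2\sum\lambda_i^2\Big)^3 .
$$

Since $\mathcal C_2$, $\mathcal C_6$ and $I$ vanish in the trivial representation, it follows that

$$
\mathcal C_6=\tfrac2{27}I+\tfrac1{16}\mathcal C_2^3+x\,\mathcal C_2^2+y\,\mathcal C_2\tag{3.6}
$$

for some numbers $x$ and $y$. On a constituent $V'$ of $V\otimes\mathbf 7$, the matrix $Q$ has the eigenvalue $\frac14[\mathcal C_2(V)+8-\mathcal C_2(V')]$. This gives the following values.

| $V$ | $\dim V'$ | eigenvalues of $Q$ | $\mathcal C_2$ | $I$ | $\mathcal C_6$ |
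|---|---|---|---|---|---|
| **7** | 1, 7, 14, 27 | $4,\ 2,\ 0,\ -2/3$ | 8 | 384 | $17536/27$ |
| **14** | 7, 27, 64 | $4,\ 4/3,\ -1$ | 16 | 0 | $55712/27$ |

Hence $8x+y=1988/27$ and $16x+y=3050/27$, and we obtain

$$
\boxed{\,\mathcal C_6=\tfrac2{27}\,I+\tfrac1{16}\,\mathcal C_2^3+\tfrac{59}{12}\,\mathcal C_2^2+\tfrac{926}{27}\,\mathcal C_2\,}.\tag{3.7}
$$

This replaces both forms of $\mathcal C_6$ in Ref. [2]. It also shows that Eq. (4.14) of the preprint version cannot hold as printed. In the normalization (2.1), $\mathcal C_6$ has rational coefficients, and so does every term of that equation except the one with coefficient $22/\sqrt3$.

## IV. The step operators and the polynomial $F$

Let $V^+$ be the space of $A_2$ highest vectors in $V$. On it $h_{12}$ and $h_{23}$ take positive integer values. The standard step operators [3–5] for a triplet and an antitriplet are

$$
\begin{aligned}
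Z_1&=a_1,\qquad Z_2=a_2h_{21}+g_{21}a_1,\\
Z_3&=a_3h_{31}h_{32}+g_{32}a_2h_{31}+g_{31}a_1h_{32}+g_{32}g_{21}a_1,\\
W_3&=b_3,\qquad W_2=b_2h_{23}+g_{32}b_3,\\
W_1&=b_1h_{12}h_{13}+g_{21}b_2h_{13}+g_{31}b_3h_{12}+g_{21}g_{32}b_3 .
\end{aligned}\tag{4.1}
$$

They preserve $V^+$. The operator $Z_j$ shifts $h_i$ by $\delta_{ij}-\frac13$, and $W_j$ gives the opposite shift.

The system (4.1) is triangular and can be solved for $a_kw$ and $b_kw$ when $w\in V^+$. Therefore a subspace of $V^+$ stable under the $h_i,Z_i,W_i$ generates under $A_2$ a subrepresentation of $G_2$. It follows that $V^+$ is irreducible under these operators.

We write $\equiv$ when two operators applied to $V^+$ agree modulo $\sum_{i>j}g_{ij}V$. This subspace is complementary to $V^+$, so a congruence between operators preserving $V^+$ is an equality. Products are evaluated by making the replacements

$$
a_kg_{ij}\to-\delta_{jk}a_i,\qquad b_kg_{ij}\to\delta_{ik}b_j\qquad(i>j)\tag{4.2}
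$$

at their left end. For example, $Z_1Z_2\equiv a_1a_2h_{21}-a_2a_1$ and $Z_2Z_1\equiv a_2a_1(h_{21}-1)$. In this way

$$
\begin{aligned}
[Z_1,Z_2]&\equiv[a_1,a_2]h_{21}, & [W_2,W_3]&\equiv[b_2,b_3]h_{23},\\
[Z_1,Z_3]&\equiv[a_1,a_3]h_{31}h_{32}, & [W_1,W_3]&\equiv[b_1,b_3]h_{12}h_{13},\\
[Z_2,Z_3]&\equiv[a_2,a_3]h_{21}h_{31}h_{32},\quad & [W_1,W_2]&\equiv[b_1,b_2]h_{12}h_{13}h_{23}.
\end{aligned}
$$

For $i\ne j$, the products $Z_iW_j$ and $W_jZ_i$ reduce to $a_ib_j$ and $b_ja_i$ times one and the same polynomial in $h$, while $g_{ij}\equiv0$. So for distinct $i,j,k$,

$$
[Z_i,Z_j]=2h_{ij}W_k,\qquad [W_i,W_j]=2h_{ij}Z_k,\qquad [Z_i,W_j]=0 .\tag{4.3}
$$

For the remaining products put $\tau_i=b_ia_i$ and $\sigma_i=a_ib_i$, with no sum. Equation (4.2) gives

$$
\begin{aligned}
W_1Z_1&\equiv\tau_1(h_{12}+1)(h_{13}+1), & Z_1W_1&\equiv\sigma_1h_{12}h_{13}-\sigma_2h_{13}-\sigma_3(h_{12}-1),\\
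W_2Z_2&\equiv(\tau_1+\tau_2h_{21})(h_{23}+1), & Z_2W_2&\equiv(\sigma_2h_{23}-\sigma_3)(h_{21}-1),\\
W_3Z_3&\equiv\tau_1(h_{32}+1)+\tau_2h_{31}+\tau_3h_{31}h_{32},\quad & Z_3W_3&\equiv\sigma_3(h_{31}-1)(h_{32}-1).
\end{aligned}
$$

In terms of the monic quadratics $\pi_j(u)=\prod_{l<j}(u-h_l-\frac12)\prod_{l>j}(u-h_l+\frac12)$, these read

$$
W_iZ_i\equiv\sum_j\tau_j\pi_j(h_i+\tfrac12),\qquad Z_iW_i\equiv\sum_j\sigma_j\pi_j(h_i-\tfrac12).\tag{4.4}
$$

Lagrange interpolation then yields

$$
b\cdot a=\sum_i\frac{W_iZ_i}{\chi'(h_i)},\qquad a\cdot b=\sum_i\frac{Z_iW_i}{\chi'(h_i)} .\tag{4.5}
$$

Only $A_2$ covariance has been used in (4.5), so it holds for any triplet and antitriplet of operators.

The two sums in (4.4) are related by $\sigma_j=\tau_j+3g_{jj}$ and the polynomial identity

$$
\sum_j(h_j+j-2)\pi_j(u)=(u-\tfrac32)\chi(u+\tfrac12)-(u+\tfrac32)\chi(u-\tfrac12).\tag{4.6}
$$

To express them through scalars, define $(\Gamma a)_i=\sum_jg_{ij}a_j-\frac53a_i$ and $x_n=b\cdot\Gamma^na$. For any triplet $a'$ we have $b_i(\Gamma a')_i\equiv b_ia'_ih_i+\sum_{j<i}b_ja'_j$. Hence

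$$
\begin{aligned}
x_1&\equiv\tau_1(h_1+2)+\tau_2(h_2+1)+\tau_3h_3,\\
x_2&\equiv\tau_1(h_1^2+h_1+1)+\tau_2(h_2^2-h_1)+\tau_3h_3^2,
\end{aligned}
$$

so that $\sum_j\tau_j\pi_j(u+\frac12)\equiv x_0(u^2+e_2)+x_1u+x_2$. We now define a polynomial $F$, whose coefficients are scalars, by

$$
F(u+\tfrac12)=x_0(u^2+e_2)+x_1u+x_2-3(u+2)\chi(u).\tag{4.7}
$$

Since $x_1-x_0=\sum b_ia_jg_{ij}$, expansion gives

$$
F(u)=-3u^4+(c+\tfrac12)u^2+Xu+Y,\qquad X=D-6e_3,\tag{4.8}
$$

where $Y=F(0)$ is a quartic scalar. Equations (4.4) and (4.6) become

$$
W_iZ_i=F_i^+,\qquad Z_iW_i=F_i^-,\qquad\text{where}\quad F_i^\pm=F(h_i\pm\tfrac12).\tag{4.9}
$$

In particular

$$
[W_i,Z_i]=X+f(h_i),\qquad f(u)=-12u^3+2(c-1)u .\tag{4.10}
$$

## V. The matrices of the generators

We introduce an auxiliary algebra $gl(3)$, unrelated to the subalgebra $A_2$, with generators $E_{ij}$ and $n_i=E_{ii}$. Put $r=2p+q$, and let $L$ be the irreducible $gl(3)$ representation of highest weight

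$$
(r-1,\ p+q,\ p+1).
$$

We shall prove that $V^+$ can be identified with $L$ in such a way that

$$
\boxed{
\begin{aligned}
&h_{13}=n_1,\qquad h_{12}=r-n_2,\qquad h_{23}=r-n_3,\\
&W_1=E_{21},\qquad Z_2=E_{23}n_2+E_{21}E_{13},\\
&Z_3=E_{31},\qquad W_2=-E_{32}n_3-E_{31}E_{12},\\
&Z_1=\big(E_{32}E_{13}+E_{12}(n_1+n_3)\big)(n_1+1)-E_{31}E_{12}E_{13},\\
&W_3=\big(E_{23}E_{12}+E_{13}(n_1+n_2)\big)(n_1+1)-E_{21}E_{13}E_{12}.
\end{aligned}}\tag{5.1}
$$

We begin in $V^+$ with the vectors $w_k=W_2^kv$, which have $h_{12}=p+k$ and $h_{23}=p+q-1-k$. By (4.3) they are annihilated by $Z_1$ and $W_3$. Hence $F(u)w_k$ vanishes at $u=h_1+\frac12$ and at $u=h_3-\frac12$. Its three leading coefficients are known from (4.8), so

$$
F(u)w_k=-3\big(u-h_1-\tfrac12\big)\big(u-h_3+\tfrac12\big)\Big(u^2-h_2u+\frac{9h_2^2-q^2-2}{12}\Big)w_k .
$$

Setting $u=h_2-\frac12$, with $3h_2=q-1-2k$, gives $Z_2w_{k+1}$. After a shift of $k$ the result is

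$$
Z_2w_k=-k(q-k)(p+k)(p+q-k)\,w_{k-1}.\tag{5.2}
$$

Next let the right sides of (5.1) act on the Verma module $M$ with the highest weight of $L$ and highest vector $\xi$. The vectors $E_{32}^k\xi$ are annihilated by $E_{12}$ and $E_{13}$, and hence by $Z_1$ and $W_3$. Moreover

$$
W_2E_{32}^k\xi=-(p+k+1)E_{32}^{k+1}\xi,\qquad Z_2E_{32}^k\xi=k(q-k)(p+q-k)E_{32}^{k-1}\xi .
$$

So the vectors $W_2^k\xi$ also satisfy (5.2), and the $W_1^lZ_3^mW_2^k\xi$ form a basis of $M$.

Using $n_1+n_2+n_3=2r$, the $gl(3)$ commutation relations give on $M$

$$
[Z_2,W_1]=0,\qquad [Z_2,Z_3]=2h_{23}W_1,\qquad [Z_1,Z_3]=2h_{13}W_2 .\tag{5.3}
$$

With $t_{ij}=E_{ji}E_{ij}$ and $\Theta=[t_{12},t_{23}]=E_{21}E_{32}E_{13}-E_{31}E_{12}E_{23}+t_{13}$, they also give

$$
\begin{aligned}
[W_1,Z_1]&=\Theta+(2n_1+n_3)t_{12}-n_2t_{13}+n_1t_{23}-n_1(n_1-n_2)(n_1+n_3-1),\\
[W_2,Z_2]&=\Theta+(n_1+n_2)t_{12}-(n_1+n_3)t_{13}+(n_2-n_3)t_{23}+(n_2-n_3)(n_2-1)n_3 .
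\end{aligned}\tag{5.4}
$$

The difference of these two lines is $2h_{12}[\,t-n_1(n_1-1)+(n_2-1)n_3]$, where $t=t_{12}+t_{13}+t_{23}$. The quadratic Casimir operator of $gl(3)$ fixes

$$
t=c-1-\tfrac12\sum n_i^2-n_1+n_3 .
$$

Since $n_1=h_{13}$ and $n_2-n_3=3h_2$, we find

$$
[W_1,Z_1]-[W_2,Z_2]=f(h_1)-f(h_2).\tag{5.5}
$$

Exchanging the $gl(3)$ indices 2 and 3 preserves the Casimir operators of $gl(3)$. It acts on (5.1) by

$$
W_1\leftrightarrow Z_3,\qquad Z_1\leftrightarrow W_3,\qquad Z_2\leftrightarrow-W_2,\qquad h_i\mapsto-h_{4-i}.
$$

Equations (5.3), (5.5) and their images under this exchange give the commutators of $Z_2,W_2,Z_1,W_3$ with $W_1$ and $Z_3$. All eight agree with (4.3) and (4.10).

Now define $\phi:M\to V^+$ by $\phi(W_1^lZ_3^mW_2^k\xi)=W_1^lZ_3^mW_2^kv$. It intertwines $h_i$, $W_1$ and $Z_3$. By (5.2) it intertwines the other four operators on the vectors with $l=m=0$. The eight commutators extend this to all of $M$ by induction on $l+m$, first for $Z_2,W_2$ and then for $Z_1,W_3$.

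Since $V^+$ is irreducible, $\phi$ is onto. The image of the maximal proper submodule of $M$ is a stable subspace in which the weight of $v$ does not occur, so it is zero. Thus $\phi$ induces a map of $L$ onto $V^+$.

It remains to compare dimensions. The generators $E_{12},E_{23},E_{13}$ shift $h$ by the three positive short roots of $G_2$. Let $\Delta=\prod(e^{\alpha/2}-e^{-\alpha/2})$, the product being over these roots. It is invariant under permutations of the $h_i$.

By Weyl's formula for $gl(3)$, $\Delta$ times the sum of $e^h$ over the weights of $L$ is an alternating sum of six exponentials. In these, $(n_1,n_2,n_3)$ runs over the permutations of $(r,p+q,p)$. Four of them have $h_{12}=0$ or $h_{23}=0$, and disappear when we antisymmetrize in the $h_i$. The other two have $(h_{12},h_{23})=(p,p+q)$ and $(p+q,p)$. They are $\lambda$ and its reflection in the short simple root, so their antisymmetrization is the Weyl numerator of $V$.

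Every weight of $L$ has $h_{12},h_{23}\ge1$. The character of $V$ is therefore the sum of one irreducible $A_2$ character for each weight of $L$, counted with multiplicity. Hence $\dim V^+=\dim L$, and (5.1) is proved.

To pass from $V^+$ to $V$ we use the Gelfand–Tsetlin basis of each $A_2$ multiplet,

$$
|k_1,k_2,k;w\rangle=g_{21}^{k}\,(g_{31}h_{12}+g_{21}g_{32})^{k_1}g_{32}^{k_2}\,w .
$$

Here $w\in L$ has weight $h$, and $0\le k_1<h_{12}$, $0\le k_2<h_{23}$, $0\le k<h_{12}-k_1+k_2$. The $g_{ij}$ act by the usual formulas.

By the Wigner–Eckart theorem, the coefficients expressing a triplet or antitriplet through its step operators are universal. They can thus be read from the Gelfand–Tsetlin formulas for the generators $E_{34}$ and $E_{43}$ of $gl(4)$, whose step operators have exactly the form (4.1) (Ref. [5], Sec. 2). The result is

$$
\begin{aligned}
a_3|k_1,k_2,k;w\rangle&=\sum_i\frac1{\chi'(h_i)}\,|k_1+\delta_{i1},\,k_2+\delta_{i2},\,k;\,Z_iw\rangle,\\
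b_3|k_1,k_2,k;w\rangle&=\sum_i\frac{(h_{i1}+k_1)(h_{i2}+k_2)}{\chi'(h_i)}\,|k_1-\delta_{i1},\,k_2-\delta_{i2},\,k;\,W_iw\rangle ,
\end{aligned}\tag{5.6}
$$

where vectors with labels out of range are zero. The other $a_k$ and $b_k$ follow by one commutation with the $g_{ij}$. Equations (5.1) and (5.6) thus express all 14 generators, for every $(p,q)$, through the Gelfand–Tsetlin matrices of $gl(3)$.

We can now settle the labelling problem. The highest vectors of equivalent $A_2$ multiplets form one weight space of $L$. On this space (4.8), (4.10) and (5.4), with $t_{13}$ eliminated, give

$$
D=[t_{12},t_{23}]+(n_1+n_2)\,t_{23}+(2n_1+n_2+n_3)\,t_{12}+\text{const}.\tag{5.7}
$$

Label the Gelfand–Tsetlin vectors of the weight space by their middle row $(m_1,m_2)$, where $m_1+m_2=n_1+n_2$. Then $t_{12}$ is diagonal, with eigenvalue $(m_1-n_1)(n_1-m_2+1)$. The operator $t_{23}$ is tridiagonal. Each of its entries next to the diagonal is a single product of nonzero matrix elements of $E_{23}$ and $E_{32}$.

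By (5.7), the entry of $D$ leading to $(m_1+1,m_2-1)$ is $2(m_1+1)$ times that of $t_{23}$. The entry leading to $(m_1-1,m_2+1)$ is $2m_2$ times that of $t_{23}$. Neither factor vanishes, because $m_1\ge m_2\ge p+1$. Every eigenspace of such a tridiagonal matrix is one-dimensional, and $D$ is diagonalizable because it is hermitian.

We conclude that *in every irreducible representation of $G_2$, the operator $D$ has simple spectrum on each $A_2$ multiplicity space.* The basis used in (5.6) need not be orthogonal, but diagonalizing (5.7) gives one that is.

As a check, take the **64**, with $p=q=2$. Equation (5.4) gives $D=\pm21$, $\pm15$ and $\pm3$ on the conjugate pairs of dimensions 15, 6 and 3, and $D=\pm3\sqrt{21}$ on the two octets. Hence $\operatorname{tr}D^2=19008$. This equals $\frac17\operatorname{tr}I$, as it must, since (3.5) gives $I=2079$.

## VI. The algebra of scalars

Here it is convenient to replace $I$ by the Casimir operator

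$$
J=\tfrac1{27}\big[(c-1)^2(4c-1)-9I\big],\qquad J|_V=\big[p(p+q)(2p+q)\big]^2 .\tag{6.1}
$$

With $\gamma(x)=x(x^2-c)$, we have $J|_V=\gamma(p+q)^2=\gamma(2p+q)^2$. We first relate $J$ to the operator

$$
S=W_1W_2W_3-Z_3Z_2Z_1 .
$$

By (4.3),

$$
[Z_1,[W_2,Z_2]]=4Z_1h_{23}(h_{12}+1)-2W_2W_3 .
$$

Inserting $[W_2,Z_2]=D-6e_3+f(h_2)$ gives the first of the formulas

$$
[Z_1,D]=2\big(\omega(h_{23})Z_1-W_2W_3\big),\qquad [W_1,D]=-2\big(\omega(h_{32})W_1+Z_2Z_3\big),\tag{6.2}
$$

where $\omega(x)=x^2+x+(1-c)/3$. The relations (4.3) and (4.9) are invariant under permutations of the indices, and under the order-reversing map $Z_i\leftrightarrow-W_i$. This gives the second formula and all permuted versions of both.

Write $\approx$ for equality up to a combination of $1,X,Y$ whose coefficients are polynomials in $c$, $h_i$ and $h_{ij}^{-1}$, independent of $V$. By (4.3) and (4.9), reordering $Z_1Z_2Z_3$ or $W_1W_2W_3$ produces only such terms. Multiply the two formulas (6.2) and average over the exchange $2\leftrightarrow3$. With $\bar\omega=h_{23}^2+(1-c)/3$ this gives

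$$
[W_1,D][Z_1,D]\approx4\bar\omega S+2\{F_2^-,F_3^-\},\qquad [Z_1,D][W_1,D]\approx4\bar\omega S+2\{F_2^+,F_3^+\}.
$$

The step operators of $D_k$ and $\bar D_k$ are $[Z_i,D]$ and $[W_i,D]$, so we may apply (4.5) to (3.4). The sum $\sum_ih_i^n/\chi'(h_i)$ equals $0,0,1$ for $n=0,1,2$. Also $h_{23}^2=-3h_1^2-4e_2$ and $h_2h_3=h_1^2+e_2$. The cyclic sum of $\bar\omega/\chi'(h_1)$ is therefore $-3$, and that of $\{F_2^\pm,F_3^\pm\}/\chi'(h_1)$ is $\approx2X^2$. Thus $I\approx12S-3X^2$, or

$$
4S\approx X^2-J .\tag{6.3}
$$

Put $\nu_{ij}=h_{ij}+1$. We claim that the exact relation is

$$
\begin{aligned}
4S={}&\Big(\frac{F_1^+-F_3^-}{\nu_{13}}\Big)^2+\gamma(\nu_{13})^2-J\\
&+2(\nu_{13}^2+2\nu_{23}^2-c)F_1^++2(\nu_{13}^2+2\nu_{12}^2-c)F_3^- .
\end{aligned}\tag{6.4}
$$

The quotient is $X$ plus a polynomial in $h$ and $c$. By (6.3), the two sides therefore differ by a universal affine function of $X$ and $Y$, or equivalently of $F_1^+$ and $F_3^-$. We evaluate this function on three families of vectors, all nonzero by (5.1). Let $x=\nu_{13}$ and $\eta(y)=(x-y)(c-x^2+xy-y^2)$.

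| vectors | annihilated by | $(F_1^+,F_3^-)$ | $J$ |
|---|---|---|---|
| $W_2^kv,\ k<q$ | $Z_1,\ W_3$ | $(0,\ 0)$ | $\gamma(\nu_{13})^2$ |
| $W_1^kv,\ k<p$ | $Z_2,\ W_3$ | $(x\eta(\nu_{23}),\ 0)$ | $\gamma(\nu_{23})^2$ |
| $Z_3^kW_2^{q-1}v,\ k<p$ | $Z_1,\ W_2$ | $(0,\ x\eta(\nu_{12}))$ | $\gamma(\nu_{12})^2$ |

The third column holds because two known zeros determine $F$, as in Sec. V. By (4.3), $S$ vanishes on each family. So does the right side of (6.4), since $\eta(y)+\gamma(x)=\gamma(y)+2xy(x-y)$ implies

$$
\big(\eta(y)+\gamma(x)\big)^2+4xy^2\eta(y)=\gamma(y)^2 .
$$

As $p,q,k$ vary, each family gives a Zariski dense set of values of $(h_{12},h_{23},c)$. The affine function thus vanishes, identically in $h$ and $c$, at three non-collinear points. This proves (6.4).

Now let $\mathcal A$ be the algebra of all scalars. Its symbols are the $SL(3)$ invariants of a traceless matrix $G$, a vector $a$ and a covector $b$. By the first fundamental theorem of invariant theory [6] and the Cayley–Hamilton theorem, these are generated by the symbols of $e_2,e_3,x_0,x_1,x_2$ together with

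$$
y_+=\det(a,Ga,G^2a),\qquad y_-=\det\big(b,G^Tb,(G^T)^2b\big).
$$

They satisfy $y_+y_-=\det(b^TG^{i+j}a)_{0\le i,j\le2}$. This irreducible relation is the only one, because the ring of invariants has dimension $14-8=6$.

By (4.7) we may replace $x_0,x_1,x_2$ by $c,X,Y$. Consider next the symbols of $[X,Y]$ and $I$, which have degree 6. At $b=0$ the Poisson bracket of $x_1$ and $x_2$ is $2y_+$. At $b=0$ the symbols of $D_k$ and $\bar D_k$ are

$$
-6(G^2a)_k+3(\operatorname{tr}G^2)a_k\qquad\text{and}\qquad 2(Ga\times a)_k,
$$

so that of $I$ is $-12y_+$. The automorphism $\theta$ exchanges $y_+$ and $y_-$, preserves $I$, and reverses the sign of the Poisson bracket of $x_1$ and $x_2$.

Up to polynomials in the other five generators, the two symbols are therefore $2(y_+-y_-)$ and $-12(y_++y_-)$. They can replace $y_\pm$, and the single relation becomes quadratic in $[X,Y]$ with constant leading coefficient. Hence *every scalar is a unique linear combination of*

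$$
\boxed{\,X^mY^n\quad\text{and}\quad X^mY^n[X,Y],\qquad m,n\ge0,\,}\tag{6.6}
$$

*with coefficients polynomial in the four Casimir operators $e_2,e_3,c,J$.*

The relations are shortest if we adjoin to $\mathcal A$ the roots $h_i$ of $\chi$ as central elements. The enlarged algebra acts on every $V^+$, and identities valid on all $V^+$ hold in the algebra itself. To see this, note that its symbols form an integral domain of dimension 6, so every proper quotient has growth of degree at most 5. Such a quotient cannot contain $\mathcal A$. But $\mathcal A$ acts faithfully, since finite-dimensional representations separate the enveloping algebra.

Put $P=W_1W_2W_3$. Equations (4.3) and (4.9) give

$$
h_{12}[X,Y]=[F_1^+,F_2^+]=W_1W_2[Z_1,Z_2]+[W_1,W_2]Z_2Z_1=2h_{12}(P+Z_3Z_2Z_1),
$$

$$
PF_1^-=F_1^+W_2W_3W_1,\qquad F_3^+P=W_3W_1W_2F_3^-,\qquad PZ_1Z_2Z_3=F_1^+F_2^+F_3^+ .
$$

Reordering the triple products by (4.3), and using $Z_3Z_2Z_1=P-S$, we arrive at

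$$
\boxed{
\begin{aligned}
&[X,Y]=4P-2S,\\
&PF_1^--F_1^+P=-2F_1^+\big(h_{12}F_3^-+h_{13}F_2^+\big),\\
&PF_3^--F_3^+P=2\big(h_{23}F_1^++h_{13}F_2^-\big)F_3^-,\\
&P\big(P-S+2h_{23}F_1^-+2h_{13}F_2^++2h_{12}F_3^-\big)=F_1^+F_2^+F_3^+ .
\end{aligned}}\tag{6.7}
$$

Here $F_i^\pm$ and $S$ stand for the explicit polynomials in $X$ and $Y$ given by (4.8), (4.9) and (6.4).

Over the field of rational functions of the $h_i$, with $c$ and $J$ central, these are *defining* relations. To prove it, give $X,Y,P$ the degrees $3,4,6$ and all coefficients the degree 0.

- The first relation expresses $[X,Y]$ by terms of degree at most 6.
- The difference of the second and third expresses $h_{13}[P,X]$ by terms of degree at most 8.
- The second then expresses $[P,Y]$ by terms of degree at most 9.
- The fourth reads $P^2=\frac14X^2P+Y^3$ up to terms of lower degree.

The algebra defined by (6.7) is thus spanned by the $X^mY^n$ and $X^mY^nP$. By (6.6) these are independent among the scalars, so there are no further relations. By (6.6) again, any product of scalars reduced with (6.7) to that basis has coefficients polynomial in $e_2,e_3,c,J$.

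We close by comparing with earlier work. Besides Ref. [2], an explicit degree 6 operator with 29 terms was given by Hughes and Van der Jeugt [7] in the $A_1\oplus A_1$ basis. Trace and symmetrization formulas have since been lifted to the affine algebra [8,9]. Eigenvalues of Casimir operators were found by Okubo [10] and by Englefield and King [11]. Sums of squares of Pfaffians are a known source of Casimir operators for the orthogonal algebras [12], and (3.4) adapts that idea. The interpolation in Sec. IV is modelled on the treatment of the classical algebras reviewed by Molev [5].

Bases for the chain $G_2\supset A_2$ were constructed in Refs. [13–15], with closed matrix elements for special families of representations. Artamonov [16] recently obtained a basis by orthogonalizing solutions of a hypergeometric system. It is well known that the branching multiplicities are those of an $A_2$ weight diagram [17,18]. Equation (5.1) turns this equality of numbers into a realization of the operators, which we have not found in the literature. A labelling operator functionally independent of the Casimir operators was given by Campoamor-Stursberg [19]; functional independence alone does not ensure a simple spectrum.

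The closest analogue of our results concerns the tensor product of two representations of $A_2$. There Pluhař, Smirnov and Tolstoy [20] showed that a cubic labelling operator has simple spectrum. Crampé, Poulain d'Andecy and Vinet [21] put that operator in tridiagonal form, which gives the argument we used after (5.7). They also presented the corresponding algebra of scalars and discovered its $E_6$ symmetry. It is notable that the leading relation found here, $(P-X^2/8)^2=Y^3+X^4/64$, is the equation of the $E_6$ surface singularity.
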